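\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof of Ishige's characterization of\\
the eventual concavity properties of the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige determined which $F$-concavity properties the heat flow acquires in finite time
from nonnegative, bounded initial functions with compact support.
We give a short proof of his characterization, based on one scalar inequality
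and on estimates valid in the whole space.
We also show that an accompanying necessary condition for the preservation of $F$-concavity
is false as stated, and we prove its sharp form.
\end{abstract}

\section{Introduction}
Consider the Cauchy problem
$$
\partial_tu=\Delta u\quad\mbox{in}\quad\R^n\times(0,\infty),\qquad
u(\cdot,0)=\phi\quad\mbox{in}\quad\R^n,
$$
where $n\ge1$ and $\phi$ lies in the class $\cL$ of nonnegative, compactly supported functions
in $L^\infty(\R^n)$ with $M_\phi:=\int_{\R^n}\phi\,dy>0$.
Whatever the shape of $\phi$, the solution $e^{t\Delta}\phi$ is log-concave for all large $t$
(see \cite[Theorem~5.1]{LV}).
Stronger eventual concavity properties were found in \cite{IST01},
and Ishige~\cite{I} characterized those of
\begin{equation}\label{eq:U}
U_d[\phi](x,t):=(4\pi t)^d(e^{t\Delta}\phi)(x)
=(4\pi t)^{-\gamma}\int_{\R^n}e^{-\frac{|x-y|^2}{4t}}\phi(y)\,dy,
\qquad\gamma:=\frac n2-d,
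\end{equation}
for every $d\in\R$. For recent work on eventual log-concavity in a nonlinear problem, see \cite{LZ}.

The purpose of this paper is to give a short, self-contained proof of the main theorem of \cite{I},
which is Theorem~1.6 there. The same computation yields Theorems~1.2--1.5 of \cite{I}, so we include them.
All of these are proved at full strength, with one exception: a clause of
\cite[Theorem~1.6~(1)]{I} is false. For that clause we give a counterexample and prove the optimal replacement.
Our numbering and comments refer to the arXiv version of \cite{I}.

\subsection{$F$-concavity and the heat flow}
The terminology is that of \cite{I,IST05}.
\begin{definition}
Let $a\in(0,\infty]$. We call $F:[0,a)\to[-\infty,\infty)$ \emph{admissible} if it is strictly increasing,
continuous in $(0,a)$, and $F(0)=-\infty$.
\begin{itemize}
\item[(1)] A function $f:\R^n\to[0,a)$ is \emph{$F$-concave} if $F(f)$ is concave in $\R^n$, the value $-\infty$ being allowed.
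We say that $F_1$-concavity is \emph{weaker} than $F_2$-concavity if all $F_2$-concave functions are $F_1$-concave.
\item[(2)] $U_d[\phi]$ is \emph{eventually $F$-concave} if $U_d[\phi](\cdot,t)$ is $F$-concave for all large $t$.
\item[(3)] $F$-concavity is \emph{preserved by the heat flow} if $e^{t\Delta}\phi$ is $F$-concave for all $t>0$
whenever $\phi$ is bounded and $F$-concave.
\end{itemize}
\end{definition}
Three examples will be used.
\begin{itemize}
\item[(E1)] \emph{Log-concavity}: $a=\infty$ and $F(\tau)=\log\tau$. It is preserved by the heat flow \cite{BL}.
\item[(E2)] \emph{$1/2$-log-concavity}: $a=1$ and $F(\tau)=-\sqrt{-\log\tau}$ (see \cite{IST01}).
\item[(E3)] \emph{Hot-concavity}: $a=1$ and $F=H$, the inverse function of
$h(x):=(4\pi)^{-1/2}\int_{-x}^\infty e^{-z^2/4}\,dz$.
It is preserved by the heat flow in $\R^n$ for every $n\ge1$ \cite[Theorem~1.5~(A1)]{IST05}.
\end{itemize}
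The last fact is needed only for the counterexample. No proof of a theorem below relies on a cited result.

\subsection{Main results in the class $\cL$}
For finite $a$ we work under the following condition.
\begin{itemize}
\item[$(\mathrm F_a)$] $a\in(0,\infty)$, $F$ is admissible on $[0,a)$, $F\in C^2((0,a))$, and $F'>0$ in $(0,a)$.
\end{itemize}
For $r>0$, put $\cF(r):=F(ae^{-r})$ and
$$
\kappa_F(r):=-r\frac{\cF''(r)}{\cF'(r)},\qquad
\sigma_F(r):=r\left(\kappa_F(r)-\frac12\right),\qquad
\kappa_F^*:=\limsup_{r\to\infty}\kappa_F(r).
$$
\begin{theorem}[{\cite[Theorems~1.2 and 1.3]{I}}]\label{T1}
Assume $(\mathrm F_a)$.
\begin{itemize}
\item[{\rm(1)}] Let $d<n/2$ and $\phi\in\cL$. Then $U_d[\phi]$ is eventually $F$-concave if $\kappa_F^*<1/2$,
and it is not if $\kappa_F^*>1/2$.
\item[{\rm(2)}] Let $d=n/2$. If $\kappa_F\le1/2$ in $(0,\infty)$ and $\kappa_F^*<1/2$,
then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL$ with $M_\phi<a$.
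If $\kappa_F(r_*)>1/2$ for some $r_*>0$, then this fails for some $\phi\in\cL$ with $M_\phi<a$,
which can be taken to be constant on a cube and zero elsewhere.
\end{itemize}
\end{theorem}
\begin{theorem}[{\cite[Theorems~1.4 and 1.5]{I}}]\label{T2}
Let $F$ be admissible on $[0,\infty)$ and $d\ge n/2$.
Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL$ if and only if $F$-concavity is weaker than log-concavity.
If $d>n/2$, the same equivalence holds for each single $\phi\in\cL$.
\end{theorem}

\subsection{Main results in the class $\cL_A$}
The borderline case $\kappa_F^*=1/2$ is settled in a smaller class of initial functions.
For $\phi\in\cL$ and $q\in\R^n$, let
$$
\zeta_q(y):=\esssup_{z\in\{\phi>0\}}\,\langle q,z-y\rangle,
$$
which is nonnegative almost everywhere in $\{\phi>0\}$.
The class $\cL_A$ consists of those $\phi\in\cL$ for which there is $C>0$ with
\begin{equation}\tag{A}\label{A}
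\int_{\R^n}\zeta_q^2e^{-\zeta_q}\phi\,dy\le C\int_{\R^n}e^{-\zeta_q}\phi\,dy
\qquad\mbox{for all }|q|\ge1.
\end{equation}
This is condition (A) of \cite{I}, after a translation and with $q=k\xi$.
(The expression $\phi(y-z)$ printed there is to be read as $\phi(y+z)$, which is how the condition is used.)
The main theorem is the following.
\begin{theorem}\label{T3}
Assume $(\mathrm F_a)$.
\begin{itemize}
\item[{\rm(1)}] If $F$-concavity is preserved by the heat flow in $\R^n$, then $\kappa_F^*\le1/2$ and
\begin{equation}\label{c1}
\limsup_{r\to\infty}\left(\sigma_F(r)-\frac14\log r\right)<\infty.
\end{equation}
\item[{\rm(2)}] Let $d<(n-1)/2$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL_A$
if and only if \eqref{c1} holds.
\item[{\rm(3)}] Let $(n-1)/2\le d<n/2$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL_A$ if and only if
\begin{equation}\label{c2}
\lim_{r\to\infty}\left(\sigma_F(r)-\frac12\left(\frac n2-d\right)\log r\right)=-\infty.
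\end{equation}
\item[{\rm(4)}] Let $d=n/2$. Then $U_d[\phi]$ is eventually $F$-concave for all $\phi\in\cL_A$ with $M_\phi<a$ if and only if
\begin{equation}\label{c3}
\kappa_F\le\frac12\quad\mbox{in }(0,\infty)\qquad\mbox{and}\qquad\lim_{r\to\infty}\sigma_F(r)=-\infty.
\end{equation}
\end{itemize}
\end{theorem}
Assertions (2)--(4) are exactly those of \cite[Theorem~1.6]{I}.
In assertion (1), the bound $\limsup_{r\to\infty}\sigma_F(r)<\infty$ is claimed in \cite{I} in place of \eqref{c1}.
Since hot-concavity is preserved, the next proposition shows that this bound is false and that \eqref{c1} cannot be improved.
\begin{proposition}\label{P1}
The function $H$ satisfies $(\mathrm F_1)$, and $\sigma_H(r)=\frac14\log r+O(1)$ as $r\to\infty$.
\end{proposition}
The error enters through \cite[Lemma~2.4]{I}, where \cite[Lemma~4.1]{IST03}, a statement about $a=\infty$,
is used for finite $a$. It also affects \cite[Corollary~1.2]{I}, for which we have the following substitute.
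\begin{corollary}\label{C1}
Let $d\le n/2$, and consider all $\phi\in\cL_A$, subject to $M_\phi<1$ if $d=n/2$.
\begin{itemize}
\item[{\rm(1)}] All $U_d[\phi]$ are eventually $1/2$-log-concave if and only if $d<n/2$.
\item[{\rm(2)}] All $U_d[\phi]$ are eventually hot-concave if and only if $d<(n-1)/2$.
\item[{\rm(3)}] If $d<(n-1)/2$, $F$ satisfies $(\mathrm F_a)$, and $F$-concavity is preserved by the heat flow,
then all $U_d[\phi]$ are eventually $F$-concave.
\end{itemize}
\end{corollary}

Let us describe the method. The proof in \cite{I}, the only earlier one known to us,
expands the second derivative of $F(U_d[\phi])$ in each direction.
It does so separately in regions bounded by $|x|\sim\sqrt t$ and $|x|\sim t$, and separately for the three ranges of $d$.
We eliminate the direction at the outset. With $a=1$ and $v:=-\log U_d[\phi]$, $F$-concavity is the scalar inequality
$$
2\kappa_F(v)\,Q\le v,\qquad Q:=\tfrac12\langle(\nabla^2v)^{-1}\nabla v,\nabla v\rangle,
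$$
so everything depends on the size of $v-Q$.
We then complete the square in \eqref{eq:U} around the barycenter of the integrand, instead of the origin.
This makes the large terms in $v-Q$ cancel exactly, and \eqref{A} gives
$$
v-Q\ge\gamma\log t+\log(1+|\nabla v|)-C\qquad\mbox{in all of }\R^n.
$$
The three sufficiency statements follow together from this bound.
For necessity we test with a cube and with an exponentially weighted cube.

Several ingredients are known. The covariance formula \eqref{eq:der} is standard (see e.g.\ \cite{BGMZ,BP}).
The upper bound in Lemma~\ref{L:W} is a known gradient estimate for Gaussian mixtures (see \cite[Lemma~A.1]{JZ} for $n=1$).
Lemma~\ref{L:A} is a counterpart of \cite[Lemma~2.9]{I}, with the direction of $\nabla v$ replacing that of $x$.
The dilation in Lemma~\ref{L:cube} and the use of a box as a test function come from \cite{I},
and preservation is tested on a characteristic function in \cite{IST05}.
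Our proof of Theorem~\ref{T2} is a condensed form of the rescaling argument of \cite{I,IST03}.

Section~2 contains the scalar criterion and the estimates.
Theorems~\ref{T1} and \ref{T2} are proved in Section~3, and the results of Section~1.3 in Section~4.

\section{Preliminaries}
Under $(\mathrm F_a)$ we may and do assume that $a=1$, since replacing $F$ and $\phi$ by $F(a\,\cdot)$ and $\phi/a$
leaves $\kappa_F$ unchanged.
Given $\phi\in\cL$, we fix $R\ge1$ such that $\phi=0$ outside $B(0,R/2)$, and \emph{we always take $t\ge R^2$}.
The letter $C$ stands for positive constants independent of $x$ and $t$.
We write $e_1:=(1,0,\dots,0)$ and $K:=[-1/2,1/2]^n$, and $\chi_K$ is the characteristic function of $K$.

\subsection{$F$-concavity}
Set $v:=-\log U_d[\phi]$. For each $(x,t)$, let $\mu$ be the probability measure proportional to
$e^{-|x-y|^2/4t}\phi(y)\,dy$, and let $\E$ denote integration with respect to $\mu$. Put
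$$
m:=\E[y],\qquad\Sigma:=\E[(y-m)\otimes(y-m)].
$$
Then $|m|\le R/2$ and $|y-m|\le R$ for $\mu$-almost all $y$, so $0\le\Sigma\le R^2I\le tI$.
Differentiating \eqref{eq:U} in $x$ gives
\begin{equation}\label{eq:der}
p:=\nabla v=\frac{x-m}{2t},\qquad\nabla^2v=\frac1{2t}\left(I-\frac{\Sigma}{2t}\right)>0.
\end{equation}
Define
$$
Q:=\frac12\langle(\nabla^2v)^{-1}p,p\rangle=t\left\langle\left(I-\frac\Sigma{2t}\right)^{-1}p,p\right\rangle,
\qquad V:=\langle\Sigma p,p\rangle.
$$
Thus $V$ is the variance of $\langle p,y\rangle$ under $\mu$.
Applying $1+s\le(1-s)^{-1}\le1+2s$, valid for $0\le s\le1/2$, to the eigenvalues of $\Sigma/2t$, we get
\begin{equation}\label{eq:Q}
t|p|^2+\frac V2\le Q\le t|p|^2+V,\qquad0\le V\le R^2|p|^2.
\end{equation}

\begin{lemma}\label{L:crit}
Assume $(\mathrm F_1)$ and $v(\cdot,t)>0$. Then $U_d[\phi](\cdot,t)$ is $F$-concave if and only if
\begin{equation}\label{eq:crit}
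2\kappa_F(v)\,Q\le v
\end{equation}
for all $x\in\R^n$. Moreover, the following hold at each point.
\begin{itemize}
\item[{\rm(a)}] If $2\sigma_F(v)\le v-Q$, then \eqref{eq:crit} holds.
\item[{\rm(b)}] If \eqref{eq:crit} holds and $v-Q\le B<v$, then $2\sigma_F(v)\le B+B^2/(v-B)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $F(U_d[\phi])=\cF(v)$, $\cF'<0$, and
$$
\nabla^2\cF(v)=\cF'(v)\left(\nabla^2v-\frac{\kappa_F(v)}{v}\,p\otimes p\right).
$$
By the Cauchy--Schwarz inequality, $\max_{\xi\ne0}\langle p,\xi\rangle^2/\langle(\nabla^2v)\xi,\xi\rangle=2Q$.
Hence the matrix in parentheses is nonnegative exactly when \eqref{eq:crit} holds.

Next, note that $2\kappa_F(v)=1+2\sigma_F(v)/v$.
In (a) this gives $2\kappa_F(v)Q\le(2-Q/v)Q=v-(v-Q)^2/v\le v$.
In (b) we have $2\kappa_F(v)\le v/Q\le v/(v-B)$, which is the assertion.
\end{proof}

\subsection{Estimates of $W$}
Since $x-y=2tp-(y-m)$, we have
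$$
\frac{|x-y|^2}{4t}=t|p|^2-\ell(y),\qquad\mbox{where}\quad\ell(y):=\langle p,y-m\rangle-\frac{|y-m|^2}{4t}.
$$
Therefore, with $W:=\int_{\R^n}e^{\ell}\phi\,dy$,
\begin{equation}\label{eq:v}
v=t|p|^2+\gamma\log(4\pi t)-\log W,\qquad d\mu=W^{-1}e^\ell\phi\,dy.
\end{equation}
Subtracting \eqref{eq:Q}, we obtain the basic two-sided bound
\begin{equation}\label{eq:key}
\gamma\log(4\pi t)-\log W-V\le v-Q\le\gamma\log(4\pi t)-\log W-\frac V2.
\end{equation}

\begin{lemma}\label{L:W}
Let $\phi\in\cL$. Then $M_\phi e^{-R|p|-R^2/4t}\le W\le M_\phi$. Equivalently,
\begin{equation}\label{eq:rough}
0\le v-t|p|^2-b(t)\le R|p|+\frac{R^2}{4t},\qquad\mbox{where}\quad b(t):=\gamma\log(4\pi t)-\log M_\phi.
\end{equation}
\end{lemma}
\begin{proof}
The lower bound for $W$ follows from $|y-m|\le R$.
For the upper bound, $\E[y-m]=0$ gives $M_\phi/W=\E[e^{-\ell}]\ge1-\E[\ell]\ge1$.
\end{proof}

\begin{lemma}\label{L:A}
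Let $\phi\in\cL_A$. Then $V\le C$ and $W\le C/(1+|p|)$.
\end{lemma}
\begin{proof}
For $|p|\le1$ this follows from $V\le R^2|p|^2$ and $W\le M_\phi$.
Let $|p|\ge1$ and $\zeta:=\zeta_p$. Since $\zeta(y)+\langle p,y\rangle$ does not depend on $y$,
the measure $\mu$ is proportional to $e^{-|y-m|^2/4t}e^{-\zeta}\phi\,dy$,
and the first factor lies in $[e^{-1/4},1]$ on $\{\phi>0\}$. So \eqref{A} gives $\E[\zeta^2]\le C$.
As $\langle p,y-m\rangle=\E[\zeta]-\zeta(y)$, it follows that $V\le\E[\zeta^2]\le C$ and
$$
W\le e^{\E[\zeta]}\int_{\R^n}e^{-\zeta}\phi\,dy
\le C\|\phi\|_{L^\infty}R^{n-1}\int_0^\infty e^{-|p|s}\,ds\le\frac C{|p|}.
$$
In the second inequality we integrated over the hyperplanes $\{\zeta=|p|s\}$.
\end{proof}

\subsection{Subclass $\cL_A$}
All our test functions are covered by the next lemma.
\begin{lemma}\label{L:cube}
If $\phi\in\cL$ and $c_1\chi_K\le\phi\le c_2\chi_K$ for some $c_1,c_2>0$, then $\phi\in\cL_A$.
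\end{lemma}
\begin{proof}
It is enough to verify \eqref{A} for $\chi_K$.
If $z\in K$ maximizes $\langle q,\cdot\rangle$ over $K$, then $\zeta_q((y+z)/2)=\zeta_q(y)/2$ and $(K+z)/2\subset K$.
Since $s^2\le8e^{s/2}$ for $s\ge0$,
\[
\int_K\zeta_q^2e^{-\zeta_q}\,dy\le8\int_Ke^{-\zeta_q/2}\,dy
=2^{n+3}\int_{(K+z)/2}e^{-\zeta_q}\,dy\le2^{n+3}\int_Ke^{-\zeta_q}\,dy.\qedhere
\]
\end{proof}

\section{Eventual $F$-concavity in $\cL$}
By \eqref{eq:Q} and \eqref{eq:rough}, every $\phi\in\cL$ satisfies
\begin{equation}\label{eq:Qv}
v\ge b(t),\qquad Q\le\left(1+\frac{R^2}t\right)(v-b(t)).
\end{equation}
This disposes of bounded values of $v$.
\begin{lemma}\label{L:low}
Assume $(\mathrm F_1)$, and let $\phi\in\cL$ and $r_0>0$.
Suppose either that $\gamma>0$, or that $\gamma=0$, $M_\phi<1$, and $\kappa_F\le1/2$ in $(0,\infty)$.
Then, for all large $t$, we have $v\ge b(t)>0$, and \eqref{eq:crit} holds wherever $v\le r_0$.
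\end{lemma}
\begin{proof}
If $\gamma>0$, then $b(t)\to\infty$, so there are no such points for large $t$.
If $\gamma=0$, then $b=-\log M_\phi$ is a positive constant,
and at such points $2\kappa_F(v)Q\le Q\le v-b+R^2r_0/t\le v$ for $t\ge R^2r_0/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We begin with the positive statements in (1) and (2).
Choose $\kappa_0\in(0,1/2)$ and $r_0>0$ with $\kappa_F\le\kappa_0$ in $(r_0,\infty)$.
For large $t$, \eqref{eq:Qv} gives $2\kappa_F(v)Q\le2\kappa_0(1+R^2/t)v\le v$ wherever $v>r_0$.
Lemma~\ref{L:low} covers the other points, and Lemma~\ref{L:crit} applies.

For the negative statement in (1), suppose that $U_d[\phi](\cdot,t)$ is $F$-concave for some $t\ge R^2$.
As $|x|\to\infty$ we have $|p|\to\infty$, so \eqref{eq:crit}, \eqref{eq:Q}, and \eqref{eq:rough} give
$2\kappa_F(v)\le v/(t|p|^2)\to1$. Since $v(\cdot,t)$ takes all large values, $\kappa_F^*\le1/2$.

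For the negative statement in (2), take $\phi=c\chi_K$, with $c<1$ so close to $1$ that
$2\kappa_F(r_*)(r_*+\log c)>r_*$.
Then $v(0,t)\to-\log c<r_*$, so for large $t$ there is a point $x_t$ with $v(x_t,t)=r_*$.
At these points \eqref{eq:rough} shows first that $p\to0$, and then that $t|p|^2\to r_*+\log c$, as $t\to\infty$.
Since $Q\ge t|p|^2$, \eqref{eq:crit} fails for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
$F$-concavity is weaker than log-concavity if and only if $G(s):=F(e^s)$ is concave in $\R$.
Indeed, $F(f)=G(\log f)$ with $G$ increasing, and $f(x)=e^{x_1}$ is log-concave.
By \eqref{eq:der}, $U_d[\phi](\cdot,t)$ is log-concave for $t\ge R^2$, which proves sufficiency.

For necessity, let $\rho>0$ and parametrize a line by $x(s):=2\sqrt t\,(\rho-s/(2\rho))e_1$, $s\in\R$. Then
$$
g(s):=U_d[\phi](x(s),t)=(4\pi t)^{-\gamma}e^{-\rho^2}\,e^{s-\frac{s^2}{4\rho^2}}
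\int_{\R^n}e^{\frac{2\langle x(s),y\rangle-|y|^2}{4t}}\phi(y)\,dy,
$$
and $F(g)$ is concave for large $t$. We arrange that $e^{\rho^2}=(4\pi t)^{-\gamma}M_\phi$.
If $\gamma<0$, this defines $\rho=\rho(t)\to\infty$ for any given $\phi$.
Since $x(s)/t\to0$, we get $g(s)\to e^s$ as $t\to\infty$, so $G$ is concave.
If $\gamma=0$, we fix $\rho$ and choose $\phi$ with $M_\phi=e^{\rho^2}$.
Letting $t\to\infty$ shows that $G(s-s^2/(4\rho^2))$ is concave in $s$, and we then let $\rho\to\infty$.
\end{proof}

\section{Eventual $F$-concavity with $d\le n/2$ in $\cL_A$}
Throughout this section we assume $(\mathrm F_1)$ and $\gamma\ge0$.
Assertions (2), (3), and (4) of Theorem~\ref{T3} correspond to $\gamma>1/2$, $0<\gamma\le1/2$, and $\gamma=0$.

\subsection{Sufficient conditions}
\begin{proposition}\label{P:lower}
Let $\phi\in\cL_A$ and $\theta:=\min\{\gamma,1/2\}$. There is a constant $C_*$ such that
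$$
v-Q\ge\theta\log v+(\gamma-\theta)\log t-C_*
$$
whenever $t\ge R^2$ and $v(x,t)>0$.
\end{proposition}
\begin{proof}
By \eqref{eq:key} and Lemma~\ref{L:A}, $v-Q\ge\gamma\log t+\log(1+|p|)-C$.
By \eqref{eq:rough}, $v\le Ct(1+|p|)^2$, so that $\theta\log v\le\theta\log t+\log(1+|p|)+C$.
Subtract the second estimate from the first.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T3}~{\rm(2)--(4)}]
In each case there is $r_0>0$ such that
$$
2\sigma_F(r)\le\theta\log r+(\gamma-\theta)\log t-C_*\qquad\mbox{for all $r>r_0$ and all large $t$}.
$$
In (2) this follows from \eqref{c1}, because $\theta=1/2<\gamma$.
In (3) and (4) it follows from \eqref{c2} and \eqref{c3}, because $\theta=\gamma$.
By Proposition~\ref{P:lower} and Lemma~\ref{L:crit}~(a), for large $t$ the inequality \eqref{eq:crit} holds wherever $v>r_0$.
By Lemma~\ref{L:low} it holds at all other points.
\end{proof}

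\subsection{Necessary conditions}
We use Lemma~\ref{L:crit}~(b) in the following form. Let $\alpha,\beta\in\R$.
Suppose that, along a continuous path in $(x,t)$ on which $v\to\infty$,
we have \eqref{eq:crit} and $v-Q\le B:=\alpha\log v+\beta+o(1)$.
Then $B^2/(v-B)\to0$ and $v$ takes all large values, so
\begin{equation}\label{eq:path}
\limsup_{r\to\infty}\,(2\sigma_F(r)-\alpha\log r)\le\beta.
\end{equation}

\begin{lemma}\label{L:n1}
Let $\phi=\frac12\chi_K$. If $U_d[\phi](\cdot,t)$ is $F$-concave for some $t\ge R^2$, then \eqref{c1} holds.
\end{lemma}
\begin{proof}
Keep $t$ fixed, and let $x=Xe_1$ with $X\to\infty$.
By symmetry, $m=m_1e_1$ with $|m_1|\le1/2$, so $p=|p|e_1$ for large $X$, and $|p|\to\infty$. Hence
$$
W\ge\frac12e^{-1/4}\int_{-1/2}^{1/2}e^{|p|(y_1-1/2)}\,dy_1\ge\frac1{C|p|}.
$$
Also $v\ge|p|^2$ by \eqref{eq:rough}, since $b(t)>0$.
So \eqref{eq:key} gives $v-Q\le\frac12\log v+\gamma\log(4\pi t)+C$, and \eqref{eq:path} applies with $\alpha=1/2$.
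\end{proof}

\begin{lemma}\label{L:n2}
For $k\ge1$, let $\phi_k(y):=e^{-k(1+y_1)}\chi_K(y)$. Then $\phi_k\in\cL_A$ and $M_{\phi_k}<1$.
If $U_d[\phi_k]$ is eventually $F$-concave, then
$$
\limsup_{r\to\infty}\,(2\sigma_F(r)-\gamma\log r)\le\gamma\log(4\pi)+k-\frac{k^2}{24}.
$$
\end{lemma}
\begin{proof}
The first claims follow from Lemma~\ref{L:cube} and $\phi_k\le e^{-k/2}\chi_K$.
Let $x=2tke_1$ with $t\to\infty$. The weight $e^{-ky_1}$ cancels against the heat kernel,
and $\mu$ is proportional to $e^{-|y|^2/4t}\chi_K\,dy$. Hence $m=0$, $p=ke_1$, and
$$
W=e^{-k}\int_Ke^{-\frac{|y|^2}{4t}}\,dy\to e^{-k},\qquad V=k^2\,\E[y_1^2]\to\frac{k^2}{12}.
$$
Also $v\ge t$ by \eqref{eq:rough}.
So \eqref{eq:key} gives $v-Q\le\gamma\log(4\pi v)+k-k^2/24+o(1)$, and \eqref{eq:path} applies with $\alpha=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}~{\rm(1)} and of necessity in {\rm(2)--(4)}]
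The function $\frac12\chi_K$ is $F$-concave, because $K$ is convex and $F(0)=-\infty$.
If $F$-concavity is preserved, Lemma~\ref{L:n1} with $d=0$ therefore gives \eqref{c1},
and then $\kappa_F(r)=1/2+\sigma_F(r)/r$ gives $\kappa_F^*\le1/2$. This proves (1).

Since $\frac12\chi_K\in\cL_A$, Lemma~\ref{L:n1} also gives necessity in (2).
Letting $k\to\infty$ in Lemma~\ref{L:n2} yields \eqref{c2} in (3) and the second condition of \eqref{c3} in (4).
The first condition of \eqref{c3} follows from Theorem~\ref{T1}~(2),
whose counterexample $c\chi_K$ lies in $\cL_A$.
\end{proof}

\subsection{Proofs of Proposition~\ref{P1} and Corollary~\ref{C1}}
\begin{proof}[Proof of Proposition~\ref{P1}]
Condition $(\mathrm F_1)$ holds because $h$ is smooth and $h'>0$.
Set $f(x):=-\log h(-x)$ and $J(x):=e^{x^2/4}\int_x^\infty e^{-z^2/4}\,dz$, so that $f'=1/J$ and $J'=xJ/2-1$.
Differentiating the identity $H(e^{-f(x)})=-x$ twice, we find
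$$
\kappa_H(f)=\frac{ff''}{(f')^2}=f\cdot\left(1-\frac{xJ}2\right).
$$
Integration by parts gives $J=2x^{-1}-4x^{-3}+O(x^{-5})$ as $x\to\infty$. Hence
$$
f=\frac{x^2}4+\log x+O(1),\qquad\kappa_H(f)=\frac12+\frac{2\log x}{x^2}+O(x^{-2}).
$$
It follows that $\sigma_H(f)=\frac12\log x+O(1)=\frac14\log f+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
For $1/2$-log-concavity, $\cF(r)=-\sqrt r$ and $\sigma_F\equiv0$.
For hot-concavity, $\sigma_H$ is given by Proposition~\ref{P1}.
Inserting these into Theorem~\ref{T3}~(2)--(4) gives (1) and (2).
Assertion (3) follows from Theorem~\ref{T3}~(1) and (2).
\end{proof}

\end{document}
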